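\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\dd}{\dagger}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\si}{\mathcal{S}_\infty}
\newcommand{\li}{\mathcal{L}_\infty}
\newcommand{\m}{\mathsf{m}}
\newcommand{\pf}{\emph{Proof}: }
\newcommand{\epf}{\hfill$\blacksquare$}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{MIMO Effective Capacity at High SNR for Arbitrary Doppler Spectra and Queueing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The high-SNR throughput of a multiple-antenna link under a statistical queueing constraint is studied when the fading is correlated in time. The high-SNR slope of the effective capacity is determined for every QoS exponent, all numbers of antennas, and every stationary Rayleigh fading process. It is shown to be the smaller of the slope for independent fading and a term proportional to the measure of the set on which the Doppler spectral density is positive. No regularity of the spectrum is assumed. The same slope is obtained with nonsingular spatial correlation and with channel knowledge at the transmitter. The power offset is shown to exist as a monotone limit, possibly infinite. Formulas for it are derived, together with conditions for its finiteness that cover the Jakes spectrum. The main tool is an inequality that compares the effective capacity with the mutual information of a scalar Gaussian erasure channel.
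\end{abstract}

\section{Introduction}

A multiple-input multiple-output (MIMO) link with $n_T$ transmit and $n_R$ receive antennas has ergodic multiplexing gain $\min(n_R,n_T)$ in Rayleigh fading. When the link serves a buffer, rare periods of poor service also matter, and part of this gain may be lost. The effective capacity of Wu and Negi \cite{wu} measures the loss. It is the largest constant arrival rate for which the tail of the queue length decays with a prescribed quality-of-service (QoS) exponent $\theta$.

Gursoy \cite{gursoy} analyzed the MIMO effective capacity for fading that is independent across blocks of duration $T$ and bandwidth $B$. Put $s=\theta TB\log_2e$. His main high-SNR result \cite[Theorem 5]{gursoy} gives the slope $\si=\min(n_R,n_T)$ and the power offset for i.i.d.\ Rayleigh entries, under the restriction $s<|n_R-n_T|+1$. Beyond that range, he settles the single-antenna slope and discusses the MIMO case for large $s$.

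For independent blocks, the remaining values of $s$ are covered by work on joint source--channel coding, where the same expectation arises. Building on \cite{zheng}, Caire and Narayanan \cite{caire} and G\"und\"uz and Erkip \cite{gunduz} found its SNR exponent, which Li and Georghiades \cite{li} applied to effective capacity. Chen and Slock \cite{chen} found the leading constant and the logarithmic corrections, also with one-sided spatial correlation. These results involve the eigenvalues of one random matrix and do not apply to fading with memory.

Correlated fading has been treated in related settings. Markov models of the MIMO service process are used in \cite{mahmood}. The diversity--multiplexing tradeoff of selective channels is studied in \cite{medles,coronel}, and that of single-antenna channels with an arbitrary Doppler spectrum in \cite{doppler}. The closest MIMO result is due to Coronel and B\"olcskei \cite{coronel}. It concerns a fixed number of slots, at least $n_T$ times the rank of the temporal covariance. Effective capacity requires the number of blocks to tend to infinity before the SNR does, and we impose no such rank condition.

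In this paper, we remove both the restriction on $\theta$ and the independence of the blocks. Our contributions are as follows:
\begin{enumerate}
\item Let $\mu\in[0,1]$ be the measure of the set on which the Doppler spectral density is positive. For every $\theta>0$ and every spectrum, we prove that
\begin{equation}\label{eq:main}
\si=\min\left\{\sum_{i=1}^{\min(n_R,n_T)}\min\Big(1,\frac{|n_R-n_T|+2i-1}{s}\Big),\ \frac{\mu\,n_Rn_T}{s}\right\}.
\end{equation}
The first term is the known slope for independent blocks. To our knowledge, the formula is new for MIMO fading with memory.
\item We show that the power offset exists in $(-\infty,\infty]$ and give formulas for it in both regimes of \eqref{eq:main}. We also give conditions under which it is finite.
\item We extend \eqref{eq:main} to nonsingular, possibly nonseparable, space--time correlation, to a line-of-sight component inside the Doppler band, and to optimized input covariances.
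\end{enumerate}

Section \ref{sec:model} gives the model. Section \ref{sec:eff} defines the effective rate and establishes its monotonicity properties. Section \ref{sec:erasure} develops the comparison with an erasure channel. The high-SNR theorems are proved in Section \ref{sec:high} and illustrated in Section \ref{sec:num}. Section \ref{sec:conc} concludes.

\section{Channel Model}\label{sec:model}

During block $t$, the channel is $\mathbf y=\hh_t\mathbf x+\mathbf n$, and the receiver knows the $n_R\times n_T$ matrix $\hh_t$. The noise is $\mathcal{CN}(0,N_0\I)$, and $\E\|\mathbf x\|^2\le P/B$ in each block. As in \cite{gursoy}, $\snr=P/(n_RBN_0)$.

Except in Theorem \ref{theo:general}, the input covariance is proportional to $\I$, and the entries of $\{\hh_t\}$ are independent copies of a zero-mean, unit-variance, proper complex stationary Gaussian sequence. Its spectral measure $F$ on the circle $\mathbb R/\mathbb Z$ is arbitrary. The covariance matrix of $N$ consecutive samples is
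\[
\Sigma_N(F)=\Big[\int e^{2\pi\mathrm i(t-u)\xi}\,dF(\xi)\Big]_{t,u=1}^N .
\]
We use this notation for all finite measures, and identify a density with its measure. Let $f$ be the density of the absolutely continuous part of $F$. With $|\cdot|$ denoting Lebesgue measure, put
\[
A=\{\xi:f(\xi)>0\},\qquad \mu=|A|.
\]
Independent blocks correspond to $f\equiv1$. We write
\[
k=\min(n_R,n_T),\quad n=\max(n_R,n_T),\quad d=n-k,\quad \rho=\frac{n_R}{n_T}\snr .
\]
After a transposition if necessary, $\hh_t$ is $k\times n$.

The integers $d+1,d+3,\dots,d+2k-1$ are called \emph{thresholds}. Let $j$ be the number of thresholds strictly below $s$, let $r=k-j$, and define
\begin{equation}\label{eq:Phi}
\Phi=\Phi(s)=\sum_{i=1}^k\min(s,d+2i-1)=j(d+j)+rs,\qquad \lambda=\frac{\Phi}{kn}\in(0,1].
\end{equation}
Logarithms without a base are natural, and $\|\cdot\|$ is the Frobenius norm. The letter $c$ denotes positive constants that may change from line to line. Unless stated otherwise, they do not depend on $N$, $\rho$, or the matrices $\Sigma$ and $C$ below.

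\section{Effective Capacity of a MIMO Link with Memory}\label{sec:eff}

We take the service in each block to be its mutual information, as in \cite{gursoy}. The effective rate in bits/s/Hz is then
\begin{equation}\label{eq:R}
R_E(\snr)=-\lim_{N\to\infty}\frac{1}{sN}\log_2\E\prod_{t=1}^N\det(\I+\rho\hh_t\hh_t^\dd)^{-s}.
\end{equation}
Following \cite{lozano}, its high-SNR slope and power offset are
\[
\si=\lim_{\snr\to\infty}\frac{R_E(\snr)}{\log_2\snr},\qquad
\li=\lim_{\snr\to\infty}\Big(\log_2\snr-\frac{R_E(\snr)}{\si}\Big).
\]

Put $g_s(H)=\det(\I+HH^\dd)^{-s}$. For an $N\times N$ matrix $\Sigma\succeq0$, let
\[
Z(\Sigma)=\E\prod_{t=1}^Ng_s(H_t),
\]
where the $kn$ entry sequences of $(H_1,\dots,H_N)$ are independent $\mathcal{CN}(0,\Sigma)$ vectors. For $\Sigma\succ0$, their joint density is denoted by $p_\Sigma$.

\subsection{Dependence on the Spectrum}

\begin{lem}\label{lem:compare}
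\begin{enumerate}
\item[(a)] If $\Sigma\preceq\Sigma'$, then $Z(\Sigma')\le Z(\Sigma)$. If also $\Sigma\succ0$, then $Z(\Sigma)\le(\det\Sigma'/\det\Sigma)^{kn}Z(\Sigma')$.
\item[(b)] If $\Sigma$ is partitioned with diagonal blocks $\Sigma^{(1)}$ and $\Sigma^{(2)}$, then $Z(\Sigma)\ge Z(\Sigma^{(1)})Z(\Sigma^{(2)})$.
\item[(c)] Let $H_1,\dots,H_N$ have any joint law, and let $0<\epsilon\le1$. Adding independent $\mathcal{CN}(0,\epsilon)$ noise to all entries changes $\log\E\prod_tg_s(H_t)$ by at most $cN\sqrt\epsilon$.
\end{enumerate}
\end{lem}

\pf Select one column index, call that column $h_t$, and fix the other columns at all times. Then
\begin{equation}\label{eq:column}
g_s(H_t)=a_t(1+h_t^\dd Q_th_t)^{-s}=\frac{a_t}{\Gamma(s)}\int_0^\infty e^{-u h_t^\dd Q_th_t}u^{s-1}e^{-u}\,du,
\end{equation}
where $a_t>0$ and $Q_t\succ0$ depend only on the other columns. Hence $\prod_tg_s(H_t)$ is a positive mixture of functions $e^{-h^\dd Qh}$, where $h=(h_1,\dots,h_N)$ and $Q\succeq0$ is block diagonal. Such a function has expectation
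\[
\det\big(\I+Q^{1/2}(\Sigma\otimes\I_k)Q^{1/2}\big)^{-1}.
\]
This is nonincreasing in $\Sigma$. By Fischer's inequality, it also does not increase when the off-diagonal blocks of $\Sigma$ are set to zero.\footnote{Combining a Laplace transform with a determinant inequality in this way is standard for negative moments; see, e.g., \cite{genest}.} Changing the covariance of one column at a time proves (b) and the first part of (a). The second part of (a) follows from $p_\Sigma\le(\det\Sigma'/\det\Sigma)^{kn}p_{\Sigma'}$.

The function $\log(1+x^2)$ is $1$-Lipschitz, and the vector of singular values is $1$-Lipschitz in the Frobenius norm. Thus $\log g_s$ is $s\sqrt k$-Lipschitz. For a standard Gaussian matrix $G$, Jensen's inequality gives $|\log\E e^{\pm s\sqrt{k\epsilon}\|G\|}|\le c\sqrt\epsilon$. This proves (c). \epf

By (b), stationarity and subadditivity, the limit
\begin{equation}\label{eq:Psi}
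\Psi(F)=-\lim_N\frac1N\log Z(\Sigma_N(F))=-\sup_N\frac1N\log Z(\Sigma_N(F))
\end{equation}
exists. Therefore \eqref{eq:R} is well defined, and $R_E=\Psi(\rho F)/(s\log2)$.

We use Szeg\H{o}'s theorem \cite{szego} in its general form: for every finite measure $F$ with $\mu>0$,
\[
\frac1N\log\det\Sigma_N(F)\to\int\log f\in[-\infty,\infty).
\]
Let $F\le F'$, and let $\Sigma\preceq\Sigma'$ be the corresponding matrices. By Lemma \ref{lem:compare},
\[
Z(\Sigma')\ge Z(\Sigma'+\epsilon\I)\ge\Big(\frac{\det(\Sigma+\epsilon\I)}{\det(\Sigma'+\epsilon\I)}\Big)^{kn}e^{-cN\sqrt\epsilon}Z(\Sigma).
\]
Hence, for $0<\epsilon\le1$,
\begin{equation}\label{eq:spec}
0\le\Psi(F')-\Psi(F)\le kn\int\log\frac{\epsilon+f'}{\epsilon+f}+c\sqrt\epsilon .
\end{equation}
Letting $\epsilon\to0$ shows that the singular part of $F$ has no effect, so $\Psi(F)=\Psi(f)$. It also shows that, if $f\le f'$ are both positive exactly on $A$, then
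\begin{equation}\label{eq:spec2}
\Psi(f')-\Psi(f)\le kn\int_A\log(f'/f).
\end{equation}

\subsection{Dependence on the SNR}

Let $\Delta(x)=\prod_{i<l}(x_i-x_l)$. The Wishart integration formula \cite{forrester} states that
\begin{equation}\label{eq:svd}
\int_{\C^{k\times n}}\varphi(H)\,dH=c_{k,n}\int_{x_1>\dots>x_k>0}\bar\varphi(x)\,\Delta(x)^2\prod_ix_i^d\,dx,
\end{equation}
where $c_{k,n}=\pi^{kn}/\prod_{i=1}^k(k-i)!\,(n-i)!$. Here $\bar\varphi(x)$ is the average of $\varphi(U[\diag(\sqrt x),0]V)$ over independent Haar unitary matrices $U$ and $V$.

For $Y\in\C^{r\times n}$, put $D(Y)=\det(YY^\dd)$. A function $w\ge0$ on $\C^{r\times n}$ defines a measure $\m_r[w]$ on $\C^{k\times n}$ by
\[
\int\varphi\,d\m_r[w]=\E_U\int_{\C^{r\times n}}\varphi(UY)\,w(Y)\,dY,
\]
where $U$ is a uniformly distributed $k\times r$ isometry. For $r=0$, we take the unit mass at $0$ and set $c_{0,n}=1$. When $s$ is not a threshold, define
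\begin{equation}\label{eq:nu}
\nu_s=\frac{c_{k,n}J}{c_{r,n}}\,\m_r[D^{\,j-s}],
\end{equation}
where $J=1$ if $j=0$, and otherwise, by Selberg's integral \cite{forrester},
\[
J=\int_{y_1>\dots>y_j>0}\Delta(y)^2\prod_i\frac{y_i^d}{(1+y_i)^s}\,dy
=\prod_{i=0}^{j-1}\frac{i!\,(d+i)!\,\Gamma(s-d-2j+1+i)}{\Gamma(s-j+1+i)} .
\]
The integral converges because $s>d+2j-1$.

\begin{lem}\label{lem:scale}
\begin{enumerate}
\item[(a)] If $q\ge0$ and $\bar q(x)$ is nonincreasing in each $x_i$, then $\rho^\Phi\int q(H)g_s(\sqrt\rho H)\,dH$ is nondecreasing in $\rho$.
\item[(b)] For every $\Sigma\succeq0$, the quantity $\rho^{N\Phi}Z(\rho\Sigma)$ is nondecreasing in $\rho$.
\item[(c)] Let $p$ be a nondegenerate Gaussian density on $(\C^{k\times n})^N$. If $s$ is not a threshold, then
\[
\lim_{\rho\to\infty}\rho^{N\Phi}\int p\prod_tg_s(\sqrt\rho H_t)\,dH_t=\int p\,d\nu_s^{\otimes N}.
\]
If $s$ is a threshold and $N=1$, the limit is infinite.
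\end{enumerate}
\end{lem}

\pf (a) Let $\tau\ge1$, and write the integral at $\tau\rho$ using \eqref{eq:svd}. Restrict it to the points
\[
x'=(x_1,\dots,x_r,x_{r+1}/\tau,\dots,x_k/\tau),\qquad x_1>\dots>x_k>0.
\]
The Jacobian and the factor $\prod_i(x_i')^d$ contribute $\tau^{-j-jd}$. Moreover,
\[
\Delta(x')^2\ge\tau^{-j(j-1)}\Delta(x)^2,\quad \bar q(x')\ge\bar q(x),\quad
\prod_i(1+\tau\rho x_i')^{-s}\ge\tau^{-rs}\prod_i(1+\rho x_i)^{-s}.
\]
The powers of $\tau$ add up to $-\Phi$, which proves (a).

(b) By continuity, assume $\Sigma\succ0$. Give each block its own SNR $\rho_t$, and increase these one at a time. It suffices to check that (a) applies to
\[
q(H_t)=\int p_\Sigma(H_1,\dots,H_N)\prod_{u\ne t}g_s(\sqrt{\rho_u}H_u)\,dH_u .
\]
The integrand is invariant under the simultaneous substitution $H_u\mapsto UH_uV$ in all blocks, so $q(UHV)=q(H)$. Next apply \eqref{eq:column} at the times $u\neq t$. It shows that, as a function of any one column of $H_t$, $q$ is a positive mixture of centered Gaussian functions. Thus $q$ does not increase when that column is scaled up. Taking $H_t=[\diag(\sqrt x),0]$ verifies the hypothesis of (a).

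(c) In each block, apply \eqref{eq:svd} and put $x_{r+l}=y_l/\rho$ for $1\le l\le j$. After multiplication by $\rho^\Phi$, the weight is $c_{k,n}$ times
\[
\Delta(x_1,\dots,x_r)^2\prod_{i\le r}\frac{x_i^d\prod_{l}(x_i-y_l/\rho)^2}{(\rho^{-1}+x_i)^s}\cdot\Delta(y)^2\prod_l\frac{y_l^d}{(1+y_l)^s},
\]
on the region $x_r>y_1/\rho$. The product over $i$ is bounded by, and converges to, $\prod_{i\le r}x_i^{d+2j-s}$. Off the thresholds, $d+2j-s>-1$ whenever $r\geq1$. Since $p$ has Gaussian decay and $J<\infty$, dominated convergence applies. Formula \eqref{eq:svd} for $r\times n$ matrices, with $n-r=d+j$, identifies the limit as \eqref{eq:nu}. At a threshold, $d+2j-s=-1$, and Fatou's lemma gives divergence. \epf

\section{Comparison with an Erasure Channel}\label{sec:erasure}

For $\Sigma\succ0$ and $\alpha\in[0,1]$, define
\[
L_\alpha(\Sigma)=\E\log\det\Sigma_S .
\]
Here $S\subset\{1,\dots,N\}$ contains each index independently with probability $\alpha$, the matrix $\Sigma_S$ is the principal submatrix, and the empty determinant is $1$. Thus $L_\alpha(\I+\Sigma)$ is the mutual information of the Gaussian erasure channel \cite{tulino} with input covariance $\Sigma$. We first bound $Z$ in terms of $L_\alpha$, and then estimate $L_\alpha$.

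\subsection{Replacing Blocks by Erasures}

For a $k\times k$ matrix $C\succ0$, let
\[
q_C(H)=\pi^{-kn}(\det C)^{-n}e^{-\tr H^\dd C^{-1}H}.
\]
We say that a function $w\ge0$ on $\C^{r\times n}$ has \emph{order} $\alpha\in[0,1]$ if
\begin{equation}\label{eq:order}
\int q_C\,d\m_r[w]\le c\,(\det C)^{-n\alpha}\qquad\text{for all }C\succ0.
\end{equation}
We call $w$ a \emph{mixture} if it is an integral of the functions $e^{-\tr Y^\dd WY}$, $W\succeq0$, against a positive measure. Products of mixtures are mixtures. So is each function
\begin{equation}\label{eq:mix}
\det(u\I+YY^\dd)^{-1}=\pi^{-r}\int_{\C^r}e^{-u\|v\|^2-\tr Y^\dd vv^\dd Y}\,dv,\qquad u\ge0.
\end{equation}
In the next two lemmas, $r$ is any integer with $1\le r\le k$.

\begin{lem}\label{lem:single}
Let $0\le a<n-r+1$, and assume $a\ge d$ if $r<k$. Then $D^{-a}$ has order $1-r(n-a)/(kn)$.
\end{lem}

\pf The substitution $Y\mapsto(U^\dd C^{-1}U)^{-1/2}Y$ gives
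\begin{equation}\label{eq:sph}
\int q_C\,d\m_r[D^{-a}]=c\,(\det C)^{-n}\,\E_U\det(U^\dd C^{-1}U)^{-(n-a)} .
\end{equation}
The constant is finite by \eqref{eq:svd}, since $a<n-r+1$. If $r=k$, this proves the claim.

Suppose $r<k$. By \eqref{eq:svd}, Lebesgue measure on $\C^{k\times r}$ is the image of $c\det(Y^\dd Y)^{k-r}dY\,dU$ under $(U,Y)\mapsto UY$, where now $Y\in\C^{r\times r}$. Integrate $e^{-\tr X^\dd C^{-1}X}$ over $X\in\C^{k\times r}$ in these coordinates, and fix the constant by taking $C=\I$. The result is
\[
\E_U\det(U^\dd C^{-1}U)^{-k}=(\det C)^r .
\]
Since $0\le n-a\le k$, Jensen's inequality bounds the expectation in \eqref{eq:sph} by $(\det C)^{r(n-a)/k}$. \epf

If $s$ is not a threshold, then $a=s-j$ and $r=k-j$ satisfy these hypotheses when $r\geq1$, and the resulting order is $\lambda$. The function $\bar q_C$ is nonincreasing in each variable, so Lemma \ref{lem:scale}(a),(c) gives
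\begin{equation}\label{eq:gorder}
\int q_C(H)g_s(H)\,dH\le\int q_C\,d\nu_s\le c\,(\det C)^{-\Phi(s)/k}.
\end{equation}
For $r=0$, the last inequality is immediate. The next lemma passes from one block to arbitrarily correlated blocks.

\begin{lem}\label{lem:erase}
Let $w_0,w_1$ be mixtures on $\C^{r\times n}$ of orders $\alpha_0,\alpha_1$. Let $\omega\in[0,1]$ and $\alpha=(1-\omega)\alpha_0+\omega\alpha_1$. Then, for all $N$ and all $\Sigma\succ0$,
\[
\int p_\Sigma\,d\m_r[w_0^{1-\omega}w_1^{\omega}]^{\otimes N}\le c^Ne^{-knL_\alpha(\Sigma)} .
\]
\end{lem}

\pf First fix $b_1,\dots,b_N\in\{0,1\}$, and write $\beta_t=\alpha_{b_t}$. We prove by induction on $N$ that
\begin{equation}\label{eq:ind}
\int p_\Sigma\prod_td\m_r[w_{b_t}]\le c^N\exp(-kn\,\E\log\det\Sigma_S),
\end{equation}
where $S$ contains $t$ independently with probability $\beta_t$, and $c$ is a common constant in \eqref{eq:order}. The case $N=0$ is trivial.

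Let $\Sigma'$ be the leading $(N-1)\times(N-1)$ block of $\Sigma$, and let $\Sigma''$ be the Schur complement of the entry $\Sigma_{NN}$. For each $t<N$, fix the isometry $U_t$ and the mixing matrix $W_t$. Put $H_t=U_tY_t$, and integrate $p_\Sigma$ against $\prod_{t<N}e^{-\tr Y_t^\dd W_tY_t}dY_t$. This Gaussian integral factors identically over the $n$ columns. As a function of $H_N$, it therefore equals $z'q_C(H_N)$ for some $C\succ0$ and $z'>0$.

Integrating over $H_N$ shows that $z'$ is the corresponding integral of $p_{\Sigma'}$. Let $z''$ be the corresponding integral of $p_{\Sigma''}$. Evaluation at $H_N=0$ gives
\[
z'(\det C)^{-n}=\Sigma_{NN}^{-kn}z''.
\]
Consequently, by \eqref{eq:order},
\[
z'\int q_C\,d\m_r[w_{b_N}]\le c\,\Sigma_{NN}^{-kn\beta_N}(z')^{1-\beta_N}(z'')^{\beta_N}.
\]
Now integrate over the $U_t$ and $W_t$, apply H\"older's inequality, and use the induction hypothesis for $\Sigma'$ and $\Sigma''$. Since $\det\Sigma_{S\cup\{N\}}=\Sigma_{NN}\det\Sigma''_S$ for $S\subset\{1,\dots,N-1\}$, we obtain \eqref{eq:ind}.

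Finally, let the $b_t$ be independent Bernoulli$(\omega)$ variables. Then
\[
\prod_tw_0(Y_t)^{1-\omega}w_1(Y_t)^\omega=\prod_b\Big(\prod_tw_{b_t}(Y_t)\Big)^{\Pr(b)}.
\]
Apply H\"older's inequality with the weights $\Pr(b)$, and then \eqref{eq:ind}. After averaging over $b$, the set $S$ contains each index independently with probability $\alpha$. \epf

\begin{prop}\label{prop:erase}
\begin{enumerate}
\item[(a)] If $0<\alpha<\lambda$, then $-\log Z(\Sigma)\ge knL_\alpha(\I+\Sigma)-cN$ for all $\Sigma\succeq0$.
\item[(b)] If $\lambda<\alpha\le1$ and $s$ is not a threshold, then, for all $0\prec\Sigma\preceq\I$,
\[
-\log\int p_\Sigma\,d\nu_s^{\otimes N}\ge knL_\alpha(\Sigma)-cN .
\]
\end{enumerate}
\end{prop}

\pf (a) Write $s=m+\omega$, with $m$ an integer and $0\le\omega<1$. Then $g_s=g_m^{1-\omega}g_{m+1}^\omega$, and $g_m$ and $g_{m+1}$ are mixtures on $\C^{k\times n}$ by \eqref{eq:mix}. The function $g_0$ has order $0$. For an integer $l\ge1$ and any non-threshold $\sigma\in(0,l]$, we have $g_l\le g_\sigma$, so $g_l$ has order $\Phi(\sigma)/(kn)$ by \eqref{eq:gorder}.

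The function $\Phi$ is affine on $[m,m+1]$. The two orders can therefore be chosen so that their weighted mean $\alpha'$ exceeds $\alpha$. Lemmas \ref{lem:compare}(c) and \ref{lem:erase} give
\[
Z(\Sigma)\le c^NZ(\I+\Sigma)\le c^Ne^{-knL_{\alpha'}(\I+\Sigma)} .
\]
Since $\det(\I+\Sigma)_S$ is nondecreasing in $S$, we may replace $\alpha'$ by $\alpha$.

(b) Here $r=k-j\ge1$, because $\lambda<1$. Write $s-j=m+\vartheta$, with $m$ an integer and $0\le\vartheta<1$. Then $0\le m\le n-r$, and $m\ge d$ if $j\ge1$. For $0<\eta<1-\vartheta$, consider the mixture
\[
v(Y)=\int_0^\infty\det(u\I+YY^\dd)^{-1}u^{\eta-1}\,du .
\]
Let $x_r$ be the smallest eigenvalue of $YY^\dd$. Restricting the integral to $u\le x_r$ gives $v\ge c\,x_r^\eta/D$. The inequality $\det(u\I+YY^\dd)\ge(u+x_r)D/x_r$ gives $v\le c\,x_r^\eta/D$. Since $D/\|Y\|^{2(r-1)}\le x_r\le D^{1/r}$, it follows that
\[
v\le c\,D^{-1+\eta/r},\qquad D^{-(1-\eta)}\le c\,v\,e^{\|Y\|^2/2}.
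\]
Take $w_0=D^{-m}$, $w_1=D^{-m}v$ and $\omega=\vartheta/(1-\eta)$. Then
\[
D^{\,j-s}\le c\,w_0^{1-\omega}w_1^\omega\,e^{\|Y\|^2/2}.
\]
Lemma \ref{lem:single}, with $a=m$ and $a=m+1-\eta/r$, provides orders for the mixtures $w_0$ and $w_1$. Their weighted mean $\alpha'$ tends to $\lambda$ as $\eta\to0$. Fix $\eta$ so that $\alpha'\le\alpha$.

Because $\Sigma\preceq\I$, we have $p_\Sigma\prod_te^{\|H_t\|^2/2}\le2^{knN}p_{2\Sigma}$. Lemma \ref{lem:erase} thus bounds the integral in (b) by $c^Ne^{-knL_{\alpha'}(2\Sigma)}$. Finally, $L_{\alpha'}(2\Sigma)\ge L_{\alpha'}(\Sigma)\ge L_\alpha(\Sigma)$, since $\det\Sigma_S$ is nonincreasing in $S$ when $\Sigma\preceq\I$. \epf

\subsection{Random Sampling of a Multiband Sequence}

The following estimate is a random-sampling counterpart of Landau's density conditions \cite{landau}. It holds on both sides of the critical density.

\begin{lem}\label{lem:sample}
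Let $A_0$ be a finite union of arcs with $|A_0|>0$, and let $\Sigma=\Sigma_N(1_{A_0})$. The constants below may depend on $A_0$ and $\alpha$.
\begin{enumerate}
\item[(a)] If $0<\alpha<|A_0|$, then $L_\alpha(\Sigma)\ge-cN$.
\item[(b)] If $0<\alpha<1$ and $\alpha\ne|A_0|$, then, for all $\rho\ge1$,
\[
\liminf_N\frac1NL_\alpha(\I+\rho\Sigma)\ge\min(\alpha,|A_0|)\log\rho-c .
\]
\end{enumerate}
\end{lem}

\pf (a) For a finite set $S\subset\mathbb Z\setminus\{0\}$, let $v_{A_0}(S)\in(0,1]$ be the conditional variance at time $0$, given the samples in $S$, of a Gaussian sequence with spectral density $1_{A_0}$. It is nonincreasing in $S$. Hilbert space duality gives
\begin{equation}\label{eq:dual}
\frac1{v_{A_0}(S)}=\min\big\{\|\psi\|_{\ell^2}^2:\ \psi\text{ has spectrum in }A_0,\ \psi(0)=1,\ \psi|_S=0\big\}.
\end{equation}
Let $S$ be a Bernoulli$(\alpha)$ subset of $\{-M,\dots,M\}\setminus\{0\}$. By the chain rule for determinants and stationarity, it suffices to bound $\E\log(1/v_{A_0}(S))$ uniformly in $M$.

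Choose a finite union of arcs $A_1$ and $\delta>0$ such that $A_1+[-\delta,\delta]\subset A_0$ and $\gamma=|A_1|-\alpha>0$. We first show that
\begin{equation}\label{eq:mean}
\E\,v_{A_1}(S)\ge\gamma .
\end{equation}
The matrix $\Sigma_N(1_{A_1})\preceq\I$ has trace $N|A_1|$. Conditioning on $l$ samples subtracts from it a matrix of rank at most $l$ and operator norm at most $1$. Given a Bernoulli$(\alpha)$ set of samples, the conditional variances therefore have expected sum at least $N\gamma$. This expected sum is at most $N\,\E v_{A_1}(S)+2M$, because discarding the samples at distance greater than $M$ can only increase a conditional variance. Letting $N\to\infty$ proves \eqref{eq:mean}.

It follows that the family $\mathcal E=\{S':v_{A_1}(S')\ge\gamma/2\}$ has probability at least $\gamma/2$. Define
\[
X=\min_{S'\in\mathcal E}\sum_{u\in S\setminus S'}|u|^{-2/3}.
\]
Changing the membership of $u$ in $S$ changes $X$ by at most $|u|^{-2/3}$. The bounded differences inequality \cite{mcdiarmid} gives
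\[
\Pr(|X-\E X|\ge x)\le2\exp\Big(-2x^2\Big/\sum_{u\ne0}|u|^{-4/3}\Big).
\]
Since $X=0$ with probability at least $\gamma/2$, the mean of $X$ is bounded uniformly in $M$. Hence so is $\E X^5$.

Let $S'$ attain the minimum. By \eqref{eq:dual}, there is a sequence $\psi$ with spectrum in $A_1$ such that $\psi(0)=1$, $\psi|_{S'}=0$ and $\|\psi\|_{\ell^2}^2\le2/\gamma$. We add the missing zeros with the polynomial
\[
P(t)=\prod_{u\in S\setminus S'}(1-t/u).
\]
The inequality $\log(1+y)\le\frac32y^{2/3}$ gives $|P(t)|\le\exp(\frac32X|t|^{2/3})$. To control this growth, we use Ingham's multiplier \cite{ingham},
\[
b(t)=\prod_{l\ge1}\frac{\sin(a_lt)}{a_lt},\qquad a_l=a\,l^{-6/5},\qquad\sum_la_l=2\pi\delta .
\]
Counting the factors with $a_l|t|\ge e$ shows that $|b(t)|\le\exp(1-c|t|^{5/6})$. Thus $b$ is the Fourier transform of a smooth function supported in $[-\delta,\delta]$, and so is $Pb$. Also,
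\[
\log\sup_t|P(t)b(t)|\le1+cX^5.
\]
The sequence $\psi Pb$ has spectrum in $A_0$, equals $1$ at $0$, and vanishes on $S$. By \eqref{eq:dual}, $\log(1/v_{A_0}(S))\le c(1+X^5)$. Taking expectations proves (a).

(b) If $\alpha<|A_0|$, use (a) and $L_\alpha(\I+\rho\Sigma)\ge\alpha N\log\rho+L_\alpha(\Sigma)$.

If $\alpha>|A_0|$, put $G=\I-\frac{\rho}{1+\rho}\Sigma$. For $x\in[0,1]$, convexity gives $(1-\frac{\rho x}{1+\rho})^{-1}\le1+\rho x$. Hence $\I+\rho\Sigma\succeq G^{-1}$. Moreover, $G\succeq\I-\Sigma=\Sigma_N(1_{A_0^c})$. Jacobi's identity for complementary minors now yields
\[
\det(\I+\rho\Sigma)_S\ge\det(G^{-1})_S=\frac{\det G_{S^c}}{\det G}\ge\frac{\det\Sigma_N(1_{A_0^c})_{S^c}}{\det G}.
\]
By Szeg\H{o}'s theorem, $-\frac1N\log\det G\to|A_0|\log(1+\rho)$. Part (a) applies to the numerator, since $1-\alpha<|A_0^c|$. \epf

\section{Effective Capacity in the High-SNR Regime}\label{sec:high}

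\subsection{High-SNR Slope}

\begin{theo}\label{theo:slope}
For every $\theta>0$, all $n_R$ and $n_T$, and every spectral measure $F$,
\[
\si=\frac{n_Rn_T}{s}\min(\lambda,\mu),
\]
which is \eqref{eq:main}. Moreover, $R_E(\snr)-\si\log_2\snr$ is nonincreasing on $(0,\infty)$.
\end{theo}

\pf Let $\tau\ge1$. Lemma \ref{lem:scale}(b) gives $\Psi(\tau\rho f)-\Psi(\rho f)\le\Phi\log\tau$, while \eqref{eq:spec2} bounds the same difference by $kn\mu\log\tau$. Hence
\begin{equation}\label{eq:mono}
\Psi(\rho f)-kn\min(\lambda,\mu)\log\rho\quad\text{is nonincreasing in }\rho .
\end{equation}
This gives the upper bound on the slope and the monotonicity statement. If $\mu=0$, then $R_E\equiv0$, and we are done.

For the lower bound, fix $0<\alpha<\min(\lambda,\mu)$ and $0<\delta<\mu-\alpha$. Choose a finite union of arcs $A_0$ with $|A_0\triangle A|<\delta$. Then $|A_0|>\alpha$, and Proposition \ref{prop:erase}(a) and Lemma \ref{lem:sample}(b) give
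\[
\Psi(\rho1_{A_0})\ge kn\alpha\log\rho-c .
\]
Put $f'=\max(f,1_{A_0})$. By \eqref{eq:spec} with $\epsilon=1$,
\[
\Psi(\rho1_{A_0})\le\Psi(\rho f')\le\Psi(\rho f)+kn\int\log\frac{1+\rho f'}{1+\rho f}+c .
\]
The integrand lies in $[0,\log(1+\rho)]$ and vanishes outside $A_0$. At each point of $A$, it stays bounded as $\rho\to\infty$. By dominated convergence, the integral is $|A_0\setminus A|\log\rho+o(\log\rho)$. Therefore
\[
\liminf_{\rho\to\infty}\frac{\Psi(\rho f)}{\log\rho}\ge kn(\alpha-\delta).
\]
Let $\delta\to0$, and then $\alpha\to\min(\lambda,\mu)$. \epf

\begin{rem}
The two terms of \eqref{eq:main} correspond to two ways of starving the queue. In the first, every block loses $j$ spatial dimensions, with the same exponent as for independent blocks. In the second, the whole channel stays at the noise level, with exponent $\mu n_Rn_T$ per block. The theorem shows that no combination of temporal and spatial degeneracy has a smaller total exponent.
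\end{rem}

\begin{rem}
The full slope $\min(n_R,n_T)$ is attained if and only if $s\le\min(d+1,\mu n)$. For $s\ge n_R+n_T-1$, the slope is $\mu n_Rn_T/s$. With $\mu=1$, this agrees with \cite{caire,chen}. The value $k^2/s$ suggested in the last remark of \cite[Section VI]{gursoy} is thus correct only for square arrays. The measure $\mu$ also governs the noncoherent single-antenna capacity, whose pre-log is $1-\mu$ \cite{lapidoth}.
\end{rem}

\subsection{Power Offset}

\begin{theo}\label{theo:offset}
Assume $\mu>0$. Then $\li$ exists in $(-\infty,\infty]$, and $R_E\ge\si(\log_2\snr-\li)$ at every SNR. Furthermore:
\begin{enumerate}
\item[(a)] Suppose $\lambda\le\mu$. If $s$ is a threshold, then $\li=\infty$. Otherwise,
\begin{equation}\label{eq:offA}
\li=\log_2\frac{n_T}{n_R}+\frac1\Phi\lim_{N\to\infty}\frac1N\log_2\int p_{\Sigma_N(F)}\,d\nu_s^{\otimes N}.
\end{equation}
\item[(b)] Suppose $\lambda\ge\mu$, and let $\li^{\rm flat}$ be the offset for the spectral density $1_A/\mu$. Then
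\begin{equation}\label{eq:offB}
\li=\li^{\rm flat}-\frac1\mu\int_A\log_2(\mu f).
\end{equation}
\item[(c)] The offset is finite in each of the following cases:
\begin{enumerate}
\item[(i)] $s$ is not a threshold, and $\int_{A_0}\log f>-\infty$ for some finite union of arcs $A_0$ with $|A_0|>\lambda$;
\item[(ii)] $\lambda>\mu$, the set $A$ is a finite union of arcs up to a null set, and $\int_A\log f>-\infty$.
\end{enumerate}
\end{enumerate}
\end{theo}

\pf Put $K=kn\min(\lambda,\mu)$. By \eqref{eq:mono}, the expression defining $\li$ is nondecreasing in the SNR. This proves the first two claims and shows that
\begin{equation}\label{eq:sup}
\li=\log_2\frac{n_T}{n_R}+\frac1{K\log2}\sup_\rho\big(K\log\rho-\Psi(\rho F)\big).
\end{equation}

(a) Here $K=\Phi$, and $\Sigma_N(F)\succ0$ because $\mu>0$. By \eqref{eq:Psi}, the supremum in \eqref{eq:sup} equals
\[
\sup_N\sup_\rho\frac1N\log\big(\rho^{N\Phi}Z(\rho\Sigma_N(F))\big).
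\]
Lemma \ref{lem:scale}(b),(c) evaluates the inner supremum. At a threshold, the term $N=1$ is already infinite. Otherwise, the limiting integrals are supermultiplicative in $N$ by Lemma \ref{lem:compare}(b), so the supremum over $N$ is a limit.

(b) Here $K=kn\mu$. Comparison with the zero measure in \eqref{eq:spec} gives $\Psi(\rho f)\le kn\int\log(1+\rho f)+c$. If $\int_A\log f=-\infty$, both sides of \eqref{eq:offB} are therefore infinite.

For integrable densities that are positive exactly on $A$ and have integrable logarithm there, define
\[
\Theta(f)=kn\int_A\log f-\Psi(f).
\]
By \eqref{eq:spec2}, $\Theta$ is nondecreasing. For two such densities $f_1$ and $f_2$, the monotonicity of $\Theta$ and of $\Psi$ gives
\[
\Theta(\rho f_2)\ge\Theta(\min(f_1,\rho f_2))\ge\Theta(f_1)-kn\int_A\log^+\frac{f_1}{\rho f_2}.
\]
The last integral tends to $0$, so $\lim_\rho\Theta(\rho f_2)\ge\Theta(f_1)$. Rescaling $f_1$ and then exchanging the two densities shows that $\lim_\rho\Theta(\rho f)$ does not depend on $f$. Since
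\[
K\log\rho-\Psi(\rho f)=\Theta(\rho f)-kn\int_A\log f,
\]
equation \eqref{eq:offB} follows from \eqref{eq:sup}.

(c) In case (i), choose $\alpha\in(\lambda,|A_0|)$. Lemma \ref{lem:scale}(b),(c), Proposition \ref{prop:erase}(b) and Lemma \ref{lem:sample}(a) give $\Psi(\rho1_{A_0})\ge\Phi\log\rho-c$. By \eqref{eq:spec2},
\[
\Psi(\rho f)\ge\Psi\big(\rho\min(f,1_{A_0})\big)\ge\Psi(\rho1_{A_0})-kn\int_{A_0}\log^+(1/f).
\]
Hence \eqref{eq:sup} is finite. In case (ii), choose $\alpha\in(\mu,\lambda)$. Proposition \ref{prop:erase}(a) and Lemma \ref{lem:sample}(b) give $\Psi(\rho1_A)\ge kn\mu\log\rho-c$. Thus $\li^{\rm flat}<\infty$, and (b) applies. \epf

\begin{rem}
If $s<d+1$ and $s\le\mu n$, then $\nu_s=\det(HH^\dd)^{-s}dH$, and \eqref{eq:offA} becomes
\[
\li=\log_2\frac{n_T}{n_R}+\lim_N\frac1{Nks}\log_2\E\prod_{t=1}^N\det(\hh_t\hh_t^\dd)^{-s}.
\]
For independent blocks, this is the formula of \cite[Theorem 5]{gursoy}. If instead $\mu=1$ and $s>n_R+n_T-1$, then $\nu_s$ is a point mass, and Szeg\H{o}'s theorem gives
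\begin{equation}\label{eq:closed}
\li=\log_2\frac{n_T}{n_R}+\frac1{kn}\sum_{i=1}^k\log_2\frac{\Gamma(s-n-i+1)}{\Gamma(s-i+1)}-\int\log_2f .
\end{equation}
Relative to independent blocks, the SNR is then multiplied by the one-step prediction error variance $\exp\int\log f$ of the fading.
\end{rem}

\subsection{Spatial Correlation and Transmitter Knowledge}

In the next result, the limit over $N$ in \eqref{eq:R} may be read as either an upper or a lower limit.

\begin{theo}\label{theo:general}
Let $\hh_t=\mathbf M+\tilde\hh_t$, where $\{\operatorname{vec}\tilde\hh_t\}$ is a zero-mean, proper, stationary Gaussian process. Assume that the density $\mathbf f$ of the absolutely continuous part of its spectral measure is nonsingular on a set of measure $\mu$ and zero elsewhere. If $\mathbf M\ne0$, assume also that $\mathbf f\succeq\epsilon_0\I$ near $\xi=0$ for some $\epsilon_0>0$.

Then the slope is given by \eqref{eq:main}. This remains true if the input covariance is optimized, subject to the per-block power constraint, using statistical or perfect channel knowledge.
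\end{theo}

\pf Let $f_-$ be the smallest eigenvalue of $\mathbf f$. Let $F_+$ be the trace of the matrix spectral measure, whose absolutely continuous part has density $f_+=\tr\mathbf f$. Both $f_-$ and $f_+$ are positive on the same set, of measure $\mu$.

By Lemma \ref{lem:compare}(c), adding unit-variance white noise to $\sqrt\rho\,\hh_t$ changes the effective rate by $O(1)$. The covariance $\Gamma$ of $N$ noisy blocks satisfies
\[
\Sigma_-\otimes\I\preceq\Gamma\preceq\Sigma_+\otimes\I,\qquad
\Sigma_-=\I+\rho\Sigma_N(f_-),\quad\Sigma_+=\I+\rho\Sigma_N(F_+).
\]
Let $m$ be their mean vector, and put $\zeta=m^\dd\Gamma^{-1}m$ and $Q=(2\det\Sigma_+^{1/N}/\det\Sigma_-^{1/N})^{knN}$. We have
\[
\tfrac12x^\dd\Gamma^{-1}x-\zeta\le(x-m)^\dd\Gamma^{-1}(x-m)\le2x^\dd\Gamma^{-1}x+2\zeta .
\]
Hence their joint density $p$ satisfies
\begin{equation}\label{eq:sandwich}
Q^{-1}e^{-2\zeta}p_{\Sigma_-/2}\le p\le Q\,e^{\zeta}p_{2\Sigma_+}.
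\end{equation}
Szeg\H{o}'s theorem and dominated convergence give
\[
\lim_N\frac1N\log Q=kn\log2+kn\int\log\frac{1+\rho f_+}{1+\rho f_-}=o(\log\rho).
\]
The inverse of a compression of a positive operator is bounded above by the compression of its inverse. Thus $\Sigma_-^{-1}\preceq\Sigma_N(1/(1+\rho f_-))$. If $\mathbf M\neq0$, the concentration of the Fej\'er kernel at $0$ gives
\[
\limsup_N\frac\zeta N\le\frac{\rho\|\mathbf M\|^2}{1+\rho\epsilon_0}\le\frac{\|\mathbf M\|^2}{\epsilon_0}.
\]
If $\mathbf M=0$, then $\zeta=0$. By Lemma \ref{lem:compare} and Theorem \ref{theo:slope}, the two outer densities in \eqref{eq:sandwich} both give the slope \eqref{eq:main}. So does $p$.

Finally, every input covariance $\mathbf K$ normalized to $\tr\mathbf K\le1$ satisfies $\mathbf K\preceq\I$. The optimized rate therefore lies between $R_E(\snr)$ and $R_E(n_T\snr)$. \epf

\begin{rem}
Some nonsingularity assumption is necessary. If all entries of $\hh_t$ coincide, the slope is at most $1$, regardless of the number of antennas.
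\end{rem}

\section{Numerical Examples}\label{sec:num}

For $n_R=n_T=2$, Theorem \ref{theo:slope} gives $\si=\min\{2,\,1+1/s,\,4\mu/s\}$. Some values follow.
\begin{center}
\begin{tabular}{c|cccc}
 & $s=0.5$ & $s=1.5$ & $s=2.5$ & $s=4$\\\hline
$\mu=1$ & 2 & 1.667 & 1.4 & 1\\
$\mu=0.75$ & 2 & 1.667 & 1.2 & 0.75\\
$\mu=0.02$ & 0.16 & 0.053 & 0.032 & 0.02
\end{tabular}
\end{center}

A formal large-$N$ limit of the Jensen-channel tradeoff of \cite{coronel} would predict the slope $k\min(1,\mu n/s)$. This agrees with Theorem \ref{theo:slope} when $\mu n\le d+1$, which includes the range $\mu\le1/n_T$ corresponding to their block-length assumption. It fails in general. At $\mu=0.75$ and $s=1.5$, it gives $2$ instead of $5/3$.

For the Jakes spectrum with maximum Doppler frequency $f_D<1/(2T)$, we have $\mu=2f_DT$ and $f(\xi)=\pi^{-1}((f_DT)^2-\xi^2)^{-1/2}$ on $A$. With $f_DT=0.01$, a $2\times2$ link keeps its full slope only for $s\le0.04$, compared with $s\le1$ for independent blocks. For $s>0.04$, its offset is finite by Theorem \ref{theo:offset}(c). By \eqref{eq:offB}, it exceeds the offset for the flat spectrum on the same band by $\log_2(\pi/e)$, or about $0.63$ dB.

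For Gauss--Markov fading with correlation coefficient $a$, $|a|<1$, we have $\mu=1$, so memory does not affect the slope. When $s>n_R+n_T-1$, equation \eqref{eq:closed} gives an additional offset of $-\log_2(1-|a|^2)$. This is about $7.2$ dB for $a=0.9$.

\section{Conclusion}\label{sec:conc}

We have determined the high-SNR slope of the MIMO effective capacity for all QoS exponents and all Doppler spectra. The spectrum enters only through the measure of the set on which its density is positive. The slope is unchanged by nonsingular spatial correlation and by channel knowledge at the transmitter. For spatially white Rayleigh fading, we have also shown that the power offset exists and have described it in both regimes.

Some questions about the offset remain open. We have not evaluated the limit in \eqref{eq:offA} or the constant $\li^{\rm flat}$ in closed form in general. We have also not decided whether the offset is finite when $\lambda=\mu<1$ and $s$ is not a threshold, or for irregular spectral supports outside the scope of Theorem \ref{theo:offset}(c). Neither question affects the slope formula.

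\begin{thebibliography}{99}
\bibitem{wu} D. Wu and R. Negi, ``Effective capacity: A wireless link model for support of quality of service,'' \emph{IEEE Trans. Wireless Commun.}, vol. 2, 2003.
\bibitem{gursoy} M. C. Gursoy, ``MIMO wireless communications under statistical queueing constraints,'' arXiv:0910.1871, 2009.
\bibitem{zheng} L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{caire} G. Caire and K. Narayanan, ``On the distortion SNR exponent of hybrid digital--analog space--time coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{gunduz} D. G\"und\"uz and E. Erkip, ``Joint source--channel codes for MIMO block-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{li} Q. Li and C. N. Georghiades, ``On the end-to-end distortion for a buffered transmission over fading channel,'' arXiv:0706.0225, 2007.
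\bibitem{chen} J. Chen and D. T. M. Slock, ``On optimum end-to-end distortion in MIMO systems,'' arXiv:0902.3595, 2009.
\bibitem{mahmood} K. Mahmood, M. Vehkaper\"a, and Y. Jiang, ``Delay constrained throughput analysis of a correlated MIMO wireless channel,'' in \emph{Proc. ICCCN}, 2011.
\bibitem{medles} A. Medles and D. T. M. Slock, ``Optimal diversity vs multiplexing tradeoff for frequency selective MIMO channels,'' in \emph{Proc. IEEE ISIT}, 2005.
\bibitem{coronel} P. Coronel and H. B\"olcskei, ``Optimal diversity-multiplexing tradeoff in selective-fading MIMO channels,'' arXiv:0907.2391, 2009.
\bibitem{doppler} ``Diversity-multiplexing tradeoff with arbitrary Doppler spectrum,'' conference paper, 2008. Record at digitalcommons.mtu.edu/michigantech-p/11196.
\bibitem{lozano} A. Lozano, A. M. Tulino, and S. Verd\'u, ``High-SNR power offset in multiantenna communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
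\bibitem{genest} C. Genest, F. Ouimet, and D. Richards, ``On the Gaussian product inequality conjecture for disjoint principal minors of Wishart random matrices,'' \emph{Electron. J. Probab.}, vol. 29, 2024.
\bibitem{szego} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. AMS, 2005.
\bibitem{forrester} P. J. Forrester, \emph{Log-Gases and Random Matrices}. Princeton Univ. Press, 2010.
\bibitem{tulino} A. M. Tulino, S. Verd\'u, G. Caire, and S. Shamai, ``The Gaussian erasure channel,'' in \emph{Proc. IEEE ISIT}, 2007.
\bibitem{landau} H. J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' \emph{Acta Math.}, vol. 117, 1967.
\bibitem{mcdiarmid} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989.
\bibitem{ingham} A. E. Ingham, ``A note on Fourier transforms,'' \emph{J. London Math. Soc.}, vol. 9, 1934.
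\bibitem{lapidoth} A. Lapidoth, ``On the asymptotic capacity of stationary Gaussian fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\end{thebibliography}
\end{document}
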